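\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\newenvironment{pr}[1][Proof]{\begin{proof}[\textbf{#1:}]}{\end{proof}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Lorentzian Hausdorff measure versus volume:\\
a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of McCann and S\"amann identifies their Lorentzian Hausdorff
measure $\V^n$ with the volume measure on every continuous, strongly causal and
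causally plain spacetime. We show that in this generality the theorem is false.
In each dimension $n\ge3$ it fails for an explicit globally hyperbolic metric
that is $\Con^{1,\alpha}$ for all $\alpha<1$, and there is a H\"older continuous
example on which $\V^n$ vanishes identically. We also give short proofs of what
remains true. The inequality $\V^n\le\vol^g$ always holds. Equality holds for
$\Con^{1,1}$-metrics, and it holds for all continuous metrics once nearly null
diamonds are excluded from the coverings. The proofs need no doubling property,
Vitali covering theorem or density theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Many spacetimes of physical interest have non-smooth metrics, and limits of
spacetimes need not be manifolds. The Lorentzian length spaces of Kunzinger and
S\"amann \cite{KS:18} accommodate both situations by keeping only the causal
relations, the time separation and a background distance. To discuss Ricci
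curvature in this language, as in \cite{CM:20}, one also needs a reference
measure. In metric geometry the natural candidate is the Hausdorff measure,
which returns the volume on a Riemannian manifold.

McCann and S\"amann \cite{MS:22} built a Lorentzian counterpart $\V^N$. They
cover a set by small causal diamonds and charge each one the volume of a
Minkowski diamond with the same time separation. Their main theorem
\cite[Thm.\ 4.8]{MS:22} is the corresponding consistency statement: on every
continuous, strongly causal and causally plain spacetime $(M,g)$ of dimension $n$,
\begin{equation}\label{eq-ms}
 \V^n=\vol^g\,.
\end{equation}
Their argument passes through cylindrical neighborhoods, a doubling property for
diamonds, and Federer's density theorems. The statement is quoted in later work
on these measures \cite{Kub:25,BRZ:25,MMSZ:25,Kub:26}, and we know of no other
proof of it.
\bigskip

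Our goal was a simpler proof of \eqref{eq-ms} under the same hypotheses.
\emph{No such proof exists, because the statement is false.} The trouble comes
from small diamonds that are stretched along a null direction, so that their time
separation is negligible compared to their diameter. Continuity of $g$ does not
bound their volume in terms of their time separation. These diamonds are missed
in \cite{MS:22}: Lemma 4.7 there computes the density of $\vol^g$ only along
diamonds whose vertices lie on one coordinate time line, whereas deducing
$\vol^g\le\V^n$ from \cite[2.10.17(2)]{Fed:69} requires the density along all
diamonds admitted in the definition of $\V^n$. The statement can be repaired by
excluding such diamonds or by bounding the curvature, and both repairs have short
proofs.

\subsection{Main results and outline of the article}

For $\Lambda>0$ let $\V^{n,\Lambda}$ be defined like $\V^n$, but using only the
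diamonds with
\begin{equation}\label{eq-round}
 \diam\, J(p,q)\le\Lambda\,\tau(p,q)\,.
\end{equation}

\begin{thm}[Volume from causal diamonds]\label{thm-pos}
Let $(M,g)$ be a continuous, strongly causal spacetime of dimension $n\ge2$, and
let $A\subseteq M$ be a Borel set.
\begin{enumerate}
 \item $\V^n(A)\le\vol^g(A)\le\V^{n,\Lambda}(A)$ for every $\Lambda>0$.
 \item If $A$ is relatively compact, then $\V^{n,\Lambda}(A)=\vol^g(A)$ for all
 sufficiently large $\Lambda$.
 \item If $g$ is locally $\Con^{1,1}$, in particular if $g$ is smooth, then
 $\V^n(A)=\vol^g(A)$.
\end{enumerate}
\end{thm}

Causal plainness is not assumed. By (ii), the volume of a continuous spacetime
can still be recovered from $\le$, $\tau$ and the background distance. The next
result shows that for $n\ge3$ the regularity in (iii) cannot be lowered on the
H\"older scale.

\begin{thm}[Failure below $\Con^{1,1}$]\label{thm-neg}
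For every $n\ge3$ there are strongly causal, globally hyperbolic and causally
plain metrics $g$ on $\R^n$ of each of the following kinds.
\begin{enumerate}
 \item The metric is H\"older continuous, and $\V^N(\R^n)=0$ for all
 $N>n-\frac1{11}$.
 \item The metric is $\Con^{1,\alpha}$ for all $\alpha<1$, and some compact set
 $K$ satisfies $\V^n(K)=0<\vol^g(K)$.
\end{enumerate}
\end{thm}

Both examples contradict \eqref{eq-ms}. The first also contradicts
\cite[Prop.\ 4.9(ii)]{MS:22}, according to which the geometric dimension
$\inf\{N:\V^N(M)<\infty\}$ equals $n$. We do not decide \eqref{eq-ms} for $n=2$
below $\Con^{1,1}$.

Section \ref{sec-con} proves Theorem \ref{thm-pos}(i) and (ii). As in
\cite{CG:12,MS:22}, we trap $g$ between two flat metrics, and for the upper bound
we use the vertical diamonds of \cite{MS:22}. Their doubling machinery is
replaced by an exhaustion argument of the kind familiar from the proof that
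Hausdorff and Lebesgue measure agree \cite[Ch.\ 1--2]{EG:92}.

Section \ref{sec-c11} proves Theorem \ref{thm-pos}(iii). Volume expansions for
small diamonds in smooth spacetimes are well known \cite{GS:07}, but here we need
an estimate that is uniform up to the light cone. We obtain it by a boost, in the
spirit of Penrose's plane wave limit \cite{Pen:76}. The smoothing of
$\Con^{1,1}$-metrics follows \cite{CG:12,KSS:14}.

Section \ref{sec-ex} proves Theorem \ref{thm-neg} and can be read independently.
The examples are Eisenhart lifts of a particle in a potential
\cite{Eis:28,Min:12}. The idea of cheap lanes between which optimal curves switch
comes from Hedlund's examples \cite{Hed:32}; see \cite{Suh:11} for Lorentzian
versions.

\subsection{Notation and conventions}

A \emph{continuous spacetime} is a smooth, connected, second countable Hausdorff
manifold $M$ with a continuous Lorentzian metric $g$ of signature $(-+\dots+)$,
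time-oriented by a continuous unit timelike field $\xi$. Diameters refer to the
distance $d$ of a smooth complete Riemannian metric $h$. Causal curves are
locally Lipschitz and future directed. The diamond $J(p,q)$ is the union of the
causal curves from $p$ to $q$, and $\tau(p,q)$ is the supremum of their lengths,
or $0$ if there are none. \emph{Strong causality} means that each neighborhood
$U$ of a point contains a neighborhood $U'$ of it such that causal curves with
endpoints in $U'$ stay in $U$.

On $\R^n\ni(t,\vec x)$ we write $\eta$ for the Minkowski metric, $|\cdot|$ for
the Euclidean norm and its operator norm, and $\Leb^n$ for Lebesgue measure. Both
$\Leb^n$ and $\vol^g=\sqrt{|\det g|}\,\Leb^n$ are regarded as outer measures.
Inequalities between metrics are meant as quadratic forms. The constants in
$O(\eps)$ depend only on $n$.

\subsection{A concise review of the measures}

For $N>0$ and $p<q$ put
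\[
 \rho_N(J(p,q)):=\omega_N\,\tau(p,q)^N\,,\qquad
 \omega_N:=\frac{\pi^{(N-1)/2}}{N\,\Gamma(\frac{N+1}{2})\,2^{N-1}}\,.
\]
In $n$-dimensional Minkowski spacetime $\rho_n(J)=\Leb^n(J)$, since a Lorentz
transformation turns a diamond with timelike related vertices into an upright
double cone. For a family $\F$ of diamonds let $\V^N_{\F,\delta}(A)$ be the
infimum of $\sum_i\rho_N(J_i)$ over the finite or countable coverings of $A$ by
members $J_i$ of $\F$ of diameter at most $\delta$. Then
$\V^N_\F:=\sup_{\delta>0}\V^N_{\F,\delta}$ is an outer measure for which Borel
sets are measurable \cite[2.10.1]{Fed:69}. The family of all diamonds gives the
measure $\V^N$ of \cite[Def.\ 2.3]{MS:22}, and the family \eqref{eq-round} gives
$\V^{N,\Lambda}\ge\V^N$.

\section{Continuous spacetimes}\label{sec-con}

In this section and the next, $(M,g)$ is as in Theorem \ref{thm-pos}.

\subsection{Comparison with flat metrics}

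For $0<\eps\le\frac12$ set $\eta_\pm:=\eta\mp\eps|\cdot|^2$, and let $J_\pm$ and
$\tau_\pm$ be the diamonds and time separations of these flat metrics. Rescaling
the axes gives
\begin{equation}\label{eq-flat}
 \Leb^n(J_\pm(p,q))=(1+O(\eps))\,\omega_n\,\tau_\pm(p,q)^n\,.
\end{equation}
If $|g-\eta|\le\eps$ in a chart, then $\eta_+\le g\le\eta_-$, and $\vol^g$ and
$\Leb^n$ agree there up to a factor $1+O(\eps)$. Let
$e:=g+2\,g(\xi,\cdot)\otimes g(\xi,\cdot)$, which is Riemannian, and fix a
continuous function $b\colon M\to(1,\infty)$ with $b^{-2}e<h<b^2e$.

\begin{lem}[Almost flat neighborhoods]\label{lem-nhd}
For $x\in M$ and $0<\eps\le\frac12$ there are an arbitrarily small coordinate
ball $U$ around $x$ and an open neighborhood $U'\subseteq U$ of $x$ such that
\begin{enumerate}
 \item $|g-\eta|\le\eps$ and $\partial_t$ is future directed on $U$,
 \item $b(x)^{-1}|q-p|\le d(p,q)\le b(x)\,|q-p|$ for $p,q\in U$,
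 \item $J_-(p,q)\subseteq J(p,q)\subseteq J_+(p,q)\subseteq U$ and
 $\tau_-(p,q)\le\tau(p,q)\le\tau_+(p,q)$ for $p,q\in U'$.
\end{enumerate}
\end{lem}
\begin{pr}
Take coordinates in which $g=\eta$ and $\partial_t=\xi$ at $x$. Then $e$ is
Euclidean at $x$, so (i) and (ii) hold on all sufficiently small balls $U$. Take
$U'$ from strong causality, and so small that $J_+(p,q)\subseteq U$ for
$p,q\in U'$. In $U$, an $\eta_-$-causal curve is $g$-causal and a $g$-causal
curve is $\eta_+$-causal, and neither step decreases its length. This gives
(iii).
\end{pr}

\subsection{The upper bound}

\begin{prop}[Covering by vertical diamonds]\label{prop-up}
Every Borel set $A$ satisfies $\V^n(A)\le\vol^g(A)$. If $\Lambda\ge3\sup_Ab$,
then also $\V^{n,\Lambda}(A)\le\vol^g(A)$.
\end{prop}
\begin{pr}
Take $x,\eps,U'$ as in Lemma \ref{lem-nhd} and $\Lambda\ge3b(x)$. Consider
\emph{vertical} pairs $p$, $q=p+T\partial_t$ in $U'$. For these
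$\sqrt{1-\eps}\,T\le\tau(p,q)\le\sqrt{1+\eps}\,T$, and $J_+(p,q)$ has Euclidean
diameter at most $\sqrt3\,T$. Hence $J(p,q)$ satisfies \eqref{eq-round}. It
covers $J_-(p,q)$, and by \eqref{eq-flat} it does so at the cost
\[
 \rho_n(J(p,q))\le\theta\,\Leb^n(J_-(p,q))\,,\qquad\theta=1+O(\eps)\,.
\]

Let $c$ be the supremum of $\V^{n,\Lambda}(Q)/\Leb^n(Q)$ over the closed
coordinate cubes $Q\subseteq U'$. It is finite, because $Q$ can be cut into
arbitrarily small congruent cubes, each contained in a vertical $J_-$ of
comparable volume. Since open sets are unions of non-overlapping cubes,
$\V^{n,\Lambda}\le c\,\Leb^n$ on all subsets of $U'$.

Now cut $Q$ in the same way, but \emph{inscribe} a vertical $J_-$ in each small
cube. These fill a fraction $\kappa>0$ of $Q$ that does not depend on the mesh.
Cover them by the corresponding diamonds $J$, and use the bound $c\,\Leb^n$ on
the rest of $Q$. Letting the mesh tend to zero gives
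$c\le\kappa\theta+(1-\kappa)c$, that is, $c\le\theta$. Therefore
\[
 \V^n\le\V^{n,\Lambda}\le(1+O(\eps))\,\vol^g\qquad\text{on subsets of }U'\,.
\]
Split $A$ into countably many disjoint Borel pieces, each in such a $U'$ with
$x\in A$. Sum over the pieces and let $\eps\searrow0$.
\end{pr}

\subsection{The lower bound}

\begin{lem}[From diamonds to measures]\label{lem-low}
Let $\F$ be a family of diamonds. Suppose that for every $\theta>1$ each point
has a neighborhood in which all $J\in\F$ satisfy
$\vol^g(J)\le\theta\rho_n(J)$. Then $\vol^g\le\V^n_\F$ on Borel sets.
\end{lem}
\begin{pr}
If $K$ is compact, every set of sufficiently small diameter that meets $K$ lies
in one of these neighborhoods. So a covering of $K$ by small $J_i\in\F$ meeting
$K$ satisfies $\vol^g(K)\le\sum_i\vol^g(J_i)\le\theta\sum_i\rho_n(J_i)$. Thus
$\vol^g(K)\le\V^n_\F(K)$, and inner regularity of $\vol^g$ finishes the proof.
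\end{pr}

\begin{pr}[Proof of Theorem \ref{thm-pos}(i) and (ii)]
By Proposition \ref{prop-up}, only $\vol^g\le\V^{n,\Lambda}$ remains. Take
$x,\eps,U'$ as in Lemma \ref{lem-nhd}, and let $J=J(p,q)\subseteq U'$ satisfy
\eqref{eq-round}. Then $|q-p|\le b(x)\Lambda\,\tau(p,q)$, so
\[
 \tau_+(p,q)^2\le\tau_-(p,q)^2+2\eps|q-p|^2
 \le\bigl(1+2\eps\,b(x)^2\Lambda^2\bigr)\,\tau(p,q)^2\,.
\]
Since $J\subseteq J_+(p,q)$, Equation \eqref{eq-flat} yields
\[
 \vol^g(J)\le(1+O(\eps))\bigl(1+2\eps\,b(x)^2\Lambda^2\bigr)^{n/2}\rho_n(J)\,.
\]
For fixed $x$ and $\Lambda$ the factor tends to $1$ as $\eps\searrow0$, so Lemma
\ref{lem-low} applies.
\end{pr}

\section{Spacetimes of bounded curvature}\label{sec-c11}

Theorem \ref{thm-pos}(iii) follows from Proposition \ref{prop-up}, Lemma
\ref{lem-low} and the next estimate.

\begin{prop}[Volume bound up to the light cone]\label{prop-c11}
If $g$ is locally $\Con^{1,1}$, then each point has a neighborhood $U'$ and a
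constant $C$ such that
\[
 \vol^g(J(p,q))\le\bigl(1+C\,d(p,q)^2\bigr)\,\rho_n(J(p,q))
 \qquad\text{for all }p<q\text{ in }U'\,.
\]
\end{prop}
\begin{pr}
Take $U,U'$ from Lemma \ref{lem-nhd} with $\eps=\frac14$, with $\overline U$
compact in the chart and $\overline{U'}\subseteq U$. Mollify $g$ and subtract
small multiples of the Euclidean metric. This gives smooth metrics $g_k<g$ on
$\overline U$ that converge uniformly to $g$, satisfy $|g_k-\eta|\le\frac12$, and
have uniformly bounded first and second derivatives. The constants $C,r$ below,
and each shrinking of $U'$, are independent of $k$, $p$ and $q$.
\medskip

\emph{Normal coordinates.} Identify $(T_pM,g_k)$ with $(\R^n,\eta)$ by applying
Gram--Schmidt to the coordinate frame. The Christoffel symbols are bounded in
$\Con^1$, so for some $r>0$ the map $\exp_p$ of $g_k$ is a $C$-bi-Lipschitz
diffeomorphism from $\{|X|<r\}$ onto an open subset of $U$. Put
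$E_X:=(\exp_p^*g_k)_X-\eta$. In a parallel frame along $s\mapsto\exp_p(sX)$, the
Jacobi field with $Y(0)=0$, $Y'(0)=Z$ satisfies $|Y''|\le C|X|^2|Y|$. Hence
$|Y(1)-Z|\le C|X|^2|Z|$, and so $|E_X|\le C|X|^2$. The Gauss lemma
\cite[Lem.\ 5.1]{ONe:83} says that $E_X(X,\cdot)=0$. In $E_X(Z,Z)$ we may thus
replace $Z$ by its component Euclidean orthogonal to $X$, which gives
\begin{equation}\label{eq-wedge}
 |E_X(Z,Z)|\le C\,|X\wedge Z|^2\,.
\end{equation}
Here $|X\wedge Z|$ is the Euclidean area of the parallelogram spanned by $X$ and
$Z$.

The $g$-causal curves from $p$ to $q$ lie in $J_+(p,q)$, hence within Euclidean
distance $2|q-p|$ of $p$. After shrinking $U'$ they lie in the normal chart, and
$V:=\exp_p^{-1}(q)$ satisfies $3|V|<r$ and $|V|\le C\,d(p,q)$. Being uniformly
timelike for $g_k$, these curves enter the cone $\{|\vec X|<X^0\}$ at once. They
cannot leave it, since there $\frac{d}{ds}\eta(X,X)=2g_k(X,\dot X)<0$ by the
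Gauss lemma. In particular $V$ is timelike. Write $T_k:=\sqrt{-\eta(V,V)}$.
\medskip

\emph{The boost.} Let $B$ be the pure boost with $B(T_k,0)=V$. Its singular
values are $\lambda,1,\dots,1,\lambda^{-1}$, where
$\lambda T_k=V^0+|\vec V|\le\sqrt2\,|V|$. So $B$ stretches \emph{areas} by at
most $\lambda$. For $|X|\le2T_k$ we have $|BX|<r$, and \eqref{eq-wedge} gives
\[
 |E_{BX}(BZ,BZ)|\le C\lambda^2|X|^2|Z|^2\le8C\,|V|^2|Z|^2\,.
\]
In the coordinates $X\mapsto\exp_p(BX)$, therefore,
$|g_k-\eta|\le\eps:=C\,d(p,q)^2$ on the ball $\{|X|\le2T_k\}$, however large
$\lambda$ is. Shrink $U'$ so that $\eps\le\frac12$.

Follow a $g$-causal curve from $p$ to $q=(T_k,0)$ backwards from $q$. While it is
in the ball, $X^0$ decreases. Then $|\vec X|\le X^0\le T_k$, so
$|X|\le\sqrt2\,T_k$, and the curve never leaves the ball. Thus $J(p,q)$ lies in
the ball and in the diamond $J_+(0,(T_k,0))$ for the present $\eps$. By
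\eqref{eq-flat},
\begin{equation}\label{eq-k}
 \vol^{g_k}(J(p,q))\le\bigl(1+C\,d(p,q)^2\bigr)\,\omega_n\,T_k^n\,.
\end{equation}

\emph{The limit.} The radial $g_k$-geodesics $[0,1]\to U$ from $p$ to $q$ have
bounded velocities, hence bounded accelerations. A subsequence converges in
$\Con^1$ to a curve $\gamma$ from $p$ to $q$ with
$-g(\dot\gamma,\dot\gamma)\equiv\lim T_k^2$. Either this limit is zero or
$\gamma$ is future directed timelike. In both cases $\lim T_k\le\tau(p,q)$, and
the claim follows from \eqref{eq-k}.
\end{pr}

\section{Counterexamples}\label{sec-ex}

\subsection{A class of pp-waves}

Let $n\ge3$ and write points of $\R^n$ as $(u,v,y,z)$ with $z\in\R^{n-3}$. For a
continuous function $H\colon\R\to[0,1]$ let $g=g_H$ be given by
\[
 g(\dot\gamma,\dot\gamma)=-\dot u\dot v+H(y)\,\dot u^2+\dot y^2+|\dot z|^2\,,
\]
time-oriented by $\zeta:=\partial_u+2\partial_v$, for which
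$g(\zeta,\zeta)\le-1$. We take $h$ Euclidean; any other choice is locally
bi-Lipschitz equivalent and leads to the same null sets of $\V^N$. Note that
$\vol^g=\frac12\Leb^n$ and that translations in $u,v,z$ are isometries. Since
$g\ge g_0$, every $g$-causal curve is causal for the Minkowski metric $g_0$:
\begin{equation}\label{eq-cone}
 \dot u\ge0\,,\qquad\dot v\ge0\,,\qquad\dot y^2+|\dot z|^2\le\dot u\dot v\,.
\end{equation}

We recall the remaining hypothesis of \eqref{eq-ms}. Let $\check I^\pm(p,U)$ be
the set of points reached from $p$, within $U$, by curves that are timelike for
some smooth metric with narrower cones than $g$. In the cylindrical neighborhoods
$U$ of \cite[Prop.\ 1.10]{CG:12}, this set and $J^\pm(p,U)$ are bounded by
Lipschitz graphs. The spacetime is \emph{causally plain} if the two graphs
coincide \cite[Def.\ 1.16]{CG:12}. So it suffices that $J^\pm(p,U)$ lie in the
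closure of $\check I^\pm(p,U)$.

\begin{lem}[Causality of the examples]\label{lem-cau}
The spacetime $(\R^n,g_H)$ is strongly causal, globally hyperbolic and causally
plain.
\end{lem}
\begin{pr}
By \eqref{eq-cone}, a causal curve with endpoints in an open $g_0$-diamond stays
in it, which gives strong causality. Also by \eqref{eq-cone}, $\{u+v=0\}$ is a
Cauchy hypersurface, and a continuous spacetime with a Cauchy hypersurface is
globally hyperbolic \cite[Sec.\ 5]{Sae:16}.

Given a causal curve $\gamma\colon[0,1]\to U$ starting at $p$, put
$\gamma_\kappa(s):=\gamma(s)+\kappa s\zeta$ for small $\kappa>0$. As $g$ is
invariant along $\zeta$, we get
$g(\dot\gamma_\kappa,\dot\gamma_\kappa)\le-\kappa^2$. Now $g$ is a locally
uniform limit of smooth metrics with narrower cones \cite[Prop.\ 1.2]{CG:12}, and
$\dot\gamma_\kappa$ is bounded. Hence $\gamma_\kappa(1)\in\check I^+(p,U)$, and
$\gamma_\kappa(1)\to\gamma(1)$ as $\kappa\searrow0$. The time-reversing isometry
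$(u,v)\mapsto(-u,-v)$ gives the statement for pasts.
\end{pr}

\subsection{Large diamonds with small time separation}

We let $H$ dip along narrow, evenly spaced lanes. A curve that has to move from
one lane to the next can do so at any moment, at almost the same cost. This makes
the diamond large while its time separation stays small.

Fix $0<\beta\le\frac16$, $0<a\le1$ and $w>0$ such that $\ell:=w/\sqrt a\le1$. Let
$\psi\colon\R\to[0,1]$ be continuous, with $\psi=0$ on $w\Z$ and $\psi(y)=1$
whenever $\dist(y,w\Z)\ge\beta w$. Call an interval $I=[y_0,y_0+w]$ with
$y_0\in w\Z$ \emph{good} if $H-a\psi$ oscillates by at most $\beta a$ on
$[y_0-3\ell,y_0+3\ell]$.

\begin{lem}[Changing lanes]\label{lem-lane}
Let $G$ be the union of the good intervals and $\sigma:=\sqrt\beta\,w$. For $N>0$
and $R\ge1$ there is a constant $C=C(n,N,R)$ such that
\[
 \V^N_{8\ell}\bigl(\{y\in G\}\cap[-R,R]^n\bigr)\le C\,w^{-1}\sigma^{N-n+1}\,.
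\]
For $N=n$ the right-hand side is $C\sqrt\beta$.
\end{lem}
\begin{pr}
Let $I=[y_0,y_0+w]$ be good. There is a constant $c$ such that $W:=H-c$ satisfies
\[
 a\psi\le W\le a\psi+\beta a\qquad\text{on }[y_0-3\ell,y_0+3\ell]\supseteq I\,.
\]
Evaluating at the midpoint of $I$ shows $c+a\le1$. Set
\[
 p:=(0,0,y_0,0)\,,\qquad q:=(3\ell,v_1,y_0+w,0)\,,\qquad
 v_1:=(3c+2a+6\beta a)\,\ell\le3\ell\,.
\]
By \eqref{eq-cone}, on $J(p,q)$ we have $0\le u,v\le3\ell$ and
$(y-y_0)^2+|z|^2\le9\ell^2$. So the bounds on $W$ hold there, and
$\diam\,J(p,q)\le8\ell$.
\medskip

\emph{The time separation is small.} Put $F:=v-cu-2\int_{y_0}^y\sqrt W$. Along a
causal curve from $p$ to $q$, completing the square gives
\[
 0\le-g(\dot\gamma,\dot\gamma)
 =\dot u\dot F-(\dot y-\sqrt W\,\dot u)^2-|\dot z|^2\le\dot u\dot F\,.
\]
Thus $\dot F\ge0$ where $\dot u>0$. Where $\dot u=0$, \eqref{eq-cone} gives
$\dot y=0$ and $\dot F=\dot v\ge0$. Since $W\ge a$ on a part of $I$ of length
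$(1-2\beta)w$, and $\sqrt a\,w=a\ell$,
\[
 F(q)-F(p)\le(2+6\beta)\,a\ell-2(1-2\beta)\,a\ell=10\beta a\ell\,.
\]
By the Cauchy--Schwarz inequality, the curve has length at most
$(3\ell\cdot10\beta a\ell)^{1/2}$. As $\beta a\ell^2=\sigma^2$, we obtain
$\tau(p,q)\le\sqrt{30}\,\sigma$.
\medskip

\emph{The diamond is large.} Let $u_*\in[\ell,2\ell]$, $y_*\in I$ and
$|z_*|\le\sigma$. We define a curve parametrized by $u\in[0,3\ell]$. Let $y(u)$
equal $y_0$ until the time $u_*-(y_*-y_0)/\sqrt a\in[0,2\ell]$, then increase
with speed $\sqrt a$ for a time $\ell$, and then equal $y_0+w$. Thus
$y(u_*)=y_*$. Let $z(u)$ be piecewise affine with values $0,z_*,0$ at
$u=0,u_*,3\ell$. Finally put
\[
 v(u):=\int_0^u\bigl(c+W(y)+\dot y^2+|\dot z|^2\bigr)\,,
\]
which makes the curve null. We have $W\le\beta a$ in the two lanes and
$W\le a+\beta a$ between them. Estimating the four terms in order,
\[
 v(3\ell)\le3c\ell+(a\ell+3\beta a\ell)+a\ell+2\sigma^2/\ell=v_1-\beta a\ell\,.
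\]
Translate the curve in $v$ by any amount in $[0,\beta a\ell]$, and join its ends
to $p$ and $q$ by null segments along $\partial_v$. The result is a causal curve
from $p$ to $q$. Hence, over every such point $(u_*,y_*,z_*)$, the diamond
$J(p,q)$ contains a $v$-interval of length $\beta a\ell$.
\medskip

\emph{The covering.} It follows that the slab $\{y\in I\}$ is covered by the
translates of $J(p,q)$ under the lattice
\[
 \ell\Z\times\beta a\ell\,\Z\times(n^{-1/2}\sigma\Z)^{n-3}
\]
in the variables $(u,v,z)$. Its spacings are at most $1$ and its covolume is
$n^{-(n-3)/2}\sigma^{n-1}$. So at most $C\sigma^{1-n}$ translates meet
$[-R,R]^n$, and each is a diamond with $\rho_N\le C\sigma^N$. At most $4R/w$ good
intervals meet $[-R,R]$, and the claim follows.
\end{pr}

\subsection{Lanes at all scales}

\begin{pr}[Proof of Theorem \ref{thm-neg}]
For $j\ge3$ let $\beta_j:=2^{-j!}$, so that $\beta_{j+1}=\beta_j^{j+1}$. The other
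parameters, for the two parts of the theorem, are
\[
\begin{array}{llll}
 \text{(i)}& a_j=\beta_j^2\,,& w_j=\beta_j^5\,,& \ell_j=\beta_j^4\,,\\[3pt]
 \text{(ii)}& a_j=\beta_j^{2j-2}\,,& w_j=\beta_j^j\,,& \ell_j=\beta_j\,.
\end{array}
\]
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$
on $[1,\infty)$, and define
\[
 \psi_j(y):=\chi\Bigl(\frac{\dist(y,w_j\Z)}{\beta_jw_j}\Bigr)\,,\qquad
 H:=\sum_{j\ge3}a_j\psi_j\,.
\]
Then $0\le H\le1$, so Lemma \ref{lem-cau} applies. Each $\psi_j$ is smooth, with
$\Con^{k,\alpha}$-norm at most $C(\beta_jw_j)^{-k-\alpha}$ for $k=0,1$ and
$0<\alpha\le1$. In both cases $\sum_{i>j}a_i\le2a_{j+1}\le\frac12\beta_ja_j$.
Hence an interval $[y_0,y_0+w_j]$ is good for the $j$-th parameters as soon as
$H_j:=\sum_{i<j}a_i\psi_i$ oscillates by at most $\frac12\beta_ja_j$ on
$[y_0-3\ell_j,y_0+3\ell_j]$.
\medskip

(i) The $\Con^{0,\alpha}$-norm of $a_j\psi_j$ is at most $C\beta_j^{2-6\alpha}$,
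so $H$ is H\"older continuous for every exponent $\alpha<\frac13$. The Lipschitz
constant of $H_j$ is at most $C\beta_{j-1}^{-4}=C\beta_j^{-4/j}$. Its oscillation
over a length $6\ell_j$ is therefore at most $C\beta_j^{4-4/j}=o(\beta_ja_j)$. So
for large $j$ all intervals are good, and Lemma \ref{lem-lane} with
$\sigma=\beta_j^{11/2}$ gives
\[
 \V^N_{8\ell_j}([-R,R]^n)\le C\,\beta_j^{(1+11(N-n))/2}\,.
\]
For $N>n-\frac1{11}$ this tends to zero as $j\to\infty$. Hence $\V^N$ vanishes on
every cube, and so on $\R^n$.
\medskip

(ii) Now $\beta_jw_j=\beta_{j+1}$. The $\Con^{1,\alpha}$-norm of $a_j\psi_j$ is
at most $C\beta_j^{(1-\alpha)j-3-\alpha}$, which is summable for every
$\alpha<1$. Let
\[
 S:=\{y\in[0,1]:\dist(y,w_i\Z)\ge5\beta_iw_i\text{ for all }i\ge3\}\,,\qquad
 K:=\{y\in S\}\cap[0,1]^n\,.
\]
Each $1/w_i$ is an integer, so $\Leb^1(S)\ge1-10\sum_i\beta_i>0$. Thus $K$ is
compact and $\vol^g(K)>0$.

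Suppose that $[y_0,y_0+w_j]$ meets $S$. Then every point of
$[y_0-3\ell_j,y_0+3\ell_j]$ is within $4\ell_j$ of $S$. For $i<j$ we have
$\ell_j\le\beta_iw_i$, so these points have distance at least $\beta_iw_i$ from
$w_i\Z$, and $\psi_i=1$ at all of them. Hence $H_j$ is constant there and the
interval is good. Lemma \ref{lem-lane} gives
$\V^n_{8\ell_j}(K)\le C\sqrt{\beta_j}\to0$, and so $\V^n(K)=0$.
\end{pr}

\end{document}
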